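\documentclass[twoside,12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\noindent{\em Proof.}\ }{\hfill$\Box$\medbreak}

\title{\sc A short proof of the theorems of Hadeler and Selivanova on
integrable conservative systems on $S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} {\small Hadeler and Selivanova found two families of mutually
inequivalent conservative systems on $S^2$ which have an integral of fourth
degree in momenta and no additional integral of degree one or two. We give a
short, self-contained proof of their theorems for both families at once.
Integrals of lower degree are excluded by restricting them to a single
cotangent plane, the one over a saddle point of the potential.}

\section{Introduction}

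A Riemannian metric $g$ and a smooth function $V$ on a surface determine a
{\it conservative system}, with Hamiltonian
$$H=K+V,\qquad K=\tfrac12\sum g^{ij}p_ip_j .$$
By an {\it integral of degree $m$} we mean a conserved quantity which is a
polynomial of degree $m$ in momenta with smooth coefficients. Independence of
$H$ will be stated separately. The Hamiltonians given by $(g,V)$ and
$(\tilde g,\tilde V)$ are {\it equivalent} if
$$f^*\tilde g=\kappa_1g,\qquad \tilde V\circ f=\kappa_2V$$
for a diffeomorphism $f$ and nonzero constants $\kappa_1,\kappa_2$. This is the
notion of \cite{HS}, the map of cotangent bundles being the one induced by $f$.

The classical systems with an integral of fourth degree live on the sphere
$x_1^2+x_2^2+x_3^2=1$ and are given by
\begin{equation}
g=\frac{dx_1^2+dx_2^2+2dx_3^2}{2x_1^2+2x_2^2+x_3^2},\qquad
V=-x_1-2\beta_1x_1x_2-\beta_2(x_1^2-x_2^2).
\label{gor}
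\end{equation}
For $\beta_1=\beta_2=0$ this is the case of Kovalevskaya \cite{Kov}. The general
case is due to Goryachev \cite{Gor}.

Further examples were found by Selivanova \cite{Se} and were extended to two
families by Hadeler and Selivanova \cite{HS}. Their proof uses a fourth-order
partial differential equation as a criterion of integrability, the asymptotics of an
ordinary differential equation at the poles, and the description of all
quadratic integrals of geodesic flows on spheres of revolution.
Valent \cite{Val} computed the quartic integrals explicitly, for a wider class of
systems, and also proved that there are no additional integrals of degree at
most three. His extension of the first family to the sphere uses Jacobi
elliptic functions and an auxiliary conformal coordinate. Yehia \cite{Ye2} has
pointed out that the local formulas of \cite{Val} are special cases of his
earlier ones, see \cite{Ye1}.

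\medbreak
Our purpose is to prove the two main theorems of \cite{HS} by elementary means.
The integral is the one of Valent and Yehia, and we check it by differentiating
two auxiliary functions. The substitution $u=\cot\theta$ shows that it and the
Hamiltonian are analytic on the whole sphere. The main new step is
Proposition~\ref{saddle}: an integral is determined by its restriction to one
cotangent plane, and the lowest term of this restriction has a symmetry. This
replaces the theory of quadratic integrals, and it excludes cubic integrals
at no extra cost. Two Taylor coefficients then distinguish the systems from each other.

Several of the devices are borrowed. Treating the energy as a coupling constant
is the method of \cite{HGDR}. The use of angular momenta at the poles, and of
curvature to compare two systems, follows Dullin and Matveev \cite{DM}.
Proposition~\ref{saddle} combines the classical nonresonance argument at an
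equilibrium \cite{Bir} with unique continuation of integrals. The latter is well known for
Killing tensors (see \cite[\S 2.5]{Mat}, and \cite{KM} for related transport
along geodesics). We prove what we need of all this and assume only textbook
geometry and mechanics.

\section{The examples}

Let $a>-2$, $u\in{\bf R}$, $\varphi\in{\bf R}/2\pi{\bf Z}$, and put
$$W=\sqrt{1+au^2+u^4},\qquad G=W-u^2-\frac a2,\qquad k=G(0)=1-\frac a2 .$$
Differentiation in $u$ gives
\begin{equation}
WW'=2u(W-G),\qquad WG'=-2uG.
\label{ode}
\end{equation}
For a constant $\eps$ with $\eps k<1$ let $H_{a,\eps}$ be the Hamiltonian with
\begin{equation}
g=\frac BW\left(d\varphi^2+\frac{du^2}{W}\right),\qquad
V=\frac{uG\cos\varphi}{B},\qquad B=1+\eps(G-k).
\label{sys}
\end{equation}
By (\ref{ode}), $G(u)=k\exp\left(-\int_0^u2v\,dv/W(v)\right)$. Hence $G$ lies between
$0$ and $k$, and it has no zeros if $a\ne2$. Consequently $B$ lies between the
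positive numbers $1$ and $1-\eps k$.

The first family of \cite{HS} is $H_{a,0}$. The second, denoted there by $H_p$, is
obtained from (\ref{sys}) by writing $W-u^2+p$ in place of $B$, where $a\neq2$ and $p$ lies
outside the closed interval with endpoints $-1$ and $-a/2$. With
$\eps=1/(1+p)$ we have
$$W-u^2+p=\frac B\eps,\qquad H_p=\eps H_{a,\eps},\qquad
1-\eps k=\frac{p+a/2}{p+1}.$$
So the admissible values of $p$ correspond exactly to the $\eps\ne0$ with
$\eps k<1$, and one of $\pm H_p$ is a positive multiple of $H_{a,\eps}$.
It is therefore enough to study $H=H_{a,\eps}$.

We write
$$L=p_\varphi,\qquad P=Wp_u,\qquad
M=P\sin\varphi-uL\cos\varphi,\qquad N=G\sin^2\varphi,$$
so that $K=(P^2+WL^2)/2B$.

\begin{prop}
The function
$$Q=L^4-4\eps HL^2-4LM-2N$$
is constant along the trajectories of $H$.
\label{int}
\end{prop}

\begin{proof}
On the level $H=E$ the trajectories of $H$ are, up to a change of time, those of
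$$B(H-E)=\tfrac12(P^2+WL^2)+uG\cos\varphi-EB.$$
Put $Y=G\sin\varphi$. By (\ref{ode}), Hamilton's equations for this function are
\begin{gather*}
\dot u=WP,\qquad \dot\varphi=WL,\qquad \dot L=uY,\\
\dot P=-u(W-G)L^2-G(W-2u^2)\cos\varphi-2\eps EuG.
\end{gather*}
They give
\begin{align*}
\dot M&=(\dot P+uWL^2)\sin\varphi-u^2Y\cos\varphi
      =Y\big(u(L^2-2\eps E)-(W-u^2)\cos\varphi\big),\\
\dot N&=2Y(WL\cos\varphi-uP\sin\varphi)
      =2Y\big((W-u^2)L\cos\varphi-uM\big).
\end{align*}
Thus $4LM+2N$ has derivative $4L(L^2-2\eps E)\dot L$, which is also the
derivative of $L^4-4\eps EL^2$.
\end{proof}

We identify the cylinder with the unit sphere without its poles by
$$u=\cot\theta,\qquad
(x_1,x_2,x_3)=(\sin\theta\cos\varphi,\ \sin\theta\sin\varphi,\ \cos\theta).$$

\begin{prop}
The functions $H$ and $Q$ extend analytically to $T^*S^2$, and $K$ is positive
definite everywhere. If $a=2$, then $g$ is the round metric and $V=0$.
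\label{glob}
\end{prop}

\begin{proof}
Put $s=\sin^2\theta=1-x_3^2$ and
$$R=sW=\sqrt{1+(a-2)x_3^2(1-x_3^2)}.$$
Since $a>-2$, this is a positive analytic function of $x_3\in[-1,1]$, equal to $1$
at the endpoints. The function
$$G=k+\frac{R-1}{s}=k-\frac{2kx_3^2}{R+1}$$
is analytic on $[-1,1]$ and vanishes at the endpoints. Hence $G=s\,\Gamma(x_3)$
with $\Gamma$ analytic, and $B$ is analytic and positive on $S^2$.

The angular momentum $J$ of the round sphere is analytic on $T^*S^2$, and
$$J_3=L,\qquad J_1=-p_\theta\sin\varphi-uL\cos\varphi,\qquad
|J|^2=p_\theta^2+L^2/s .$$
From $P=-Rp_\theta$ and $R-1=s(G-k)$ we obtain
\begin{align*}
2BK&=R^2|J|^2-R(G-k)J_3^2, & BV&=\Gamma x_1x_3,\\
M&=RJ_1+(G-k)x_1x_3J_3, & N&=\Gamma x_2^2 .
\end{align*}
All these expressions are analytic. Over a pole $J_3=0$, so there $2BK=|J|^2$
is positive definite. For $a=2$ we have $R=B=1$ and $G=0$.
\end{proof}

Let $o$ be the point $u=0$, $\varphi=\pi/2$. For a function $F$ on $T^*S^2$ let
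$F_o$ be its restriction to the cotangent plane at $o$. On this plane $P=p_u$
and $L$ are linear coordinates, and
\begin{equation}
H_o=\tfrac12(P^2+L^2),\qquad
Q_o=-2k-4PL+(1-2\eps)L^4-2\eps P^2L^2 .
\label{rest}
\end{equation}

\begin{prop}
Let $a\ne2$, and let $F\not\equiv0$ be an integral of any degree. Then
$F_o\not\equiv0$, and the lowest homogeneous part of $F_o$ is a polynomial in
$(P+L)^2$ and $(P-L)^2$. In particular, this part has even degree and is symmetric in
$P$ and $L$.
\label{saddle}
\end{prop}

\begin{proof}
Let $e$ be the zero covector at $o$. We first show that $F$ is not flat at $e$,
that is, its Taylor series there is not zero. As $F$ is polynomial in momenta,
it is flat at one covector over a point $x$ if and only if all its
coefficients are flat at $x$, and then it is flat at every covector over $x$.
As $F$ is invariant under the flow, flatness also propagates along
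trajectories. Every point of $S^2$ is joined to $o$ by a trajectory: by
Maupertuis's principle we may take a shortest geodesic of the metric $(E-V)g$ with
$E>\max V$. So flatness at $e$ would imply $F\equiv0$.

Put $\psi=\varphi-\pi/2$ and use the canonical coordinates
$q_\pm=(u\pm\psi)/\sqrt2$, $p_\pm=(p_u\pm L)/\sqrt2$. The Taylor series of $H$ at
$e$ begins with
$$\tfrac12(p_u^2+L^2)-ku\psi=\tfrac12(I_++I_-),\qquad I_\pm=p_\pm^2\mp kq_\pm^2 .$$
The lowest term $T\ne0$ of the Taylor series of $F$ therefore commutes with
$\frac12(I_++I_-)$. Choose $\omega\in{\bf C}$ with $\omega^2=k\ne0$. The linear forms
$$p_++\omega q_+,\qquad p_+-\omega q_+,\qquad p_-+i\omega q_-,\qquad p_--i\omega q_-$$
are eigenvectors of the bracket with $\frac12(I_++I_-)$, with eigenvalues
$\omega,-\omega,i\omega,-i\omega$. A monomial in these forms with exponents
$m_1,\dots,m_4$ has eigenvalue $\omega\big((m_1-m_2)+i(m_3-m_4)\big)$, which vanishes
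only if $m_1=m_2$ and $m_3=m_4$. Hence $T=\Phi(I_+,I_-)$ for a nonzero
polynomial $\Phi$. Setting $q_\pm=0$ gives $\Phi(p_+^2,p_-^2)$. This is not zero,
so it is the lowest homogeneous part of $F_o$.
\end{proof}

To compare the systems we use the coordinate $y=\int_0^uW^{-1/2}du$, in which
$$g=\lambda(y)(d\varphi^2+dy^2),\qquad \lambda V=\mu(y)\cos\varphi,\qquad
\lambda=\frac BW,\quad \mu=\frac{uG}{W}.$$
From $u=y+\frac a{12}y^3+O(y^5)$, $W=1+\frac a2y^2+O(y^4)$ and
$G=k(1-y^2)+O(y^4)$ we get
\begin{equation}
\lambda=1-\left(\eps k+\frac a2\right)y^2+O(y^4),\qquad
\mu=k\left(y-\Big(1+\frac{5a}{12}\Big)y^3\right)+O(y^5).
\label{tay}
\end{equation}

\begin{prop}
If $a\ne2$, every Killing field of $g$ is a constant multiple of $\partial_\varphi$.
\label{kil}
\end{prop}

\begin{proof}
Suppose that the curvature is constant. Then $y$ is a Mercator coordinate on a
round sphere. As $\lambda$ is even and $\lambda(0)=1$, we have
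$\lambda=1-\tanh^2y$. By (\ref{tay}) this forces $\eps k=k$, so $\eps=1$. But then
$\lambda=1-u^2/W$, and therefore
$$\tanh y=u/\sqrt W=y-\tfrac a6y^3+O(y^5),$$
which gives $a=2$.

So the curvature, a function of $y$, has nonzero derivative on some annulus.
A Killing field preserves curvature, hence equals $\chi\partial_\varphi$ on this
annulus. Since $\partial_\varphi$ is itself a Killing field, the Killing equation
gives $d\chi=0$. Finally, Killing fields which agree on an open set agree on all of $S^2$.
\end{proof}

We come to the main result. For $\eps=0$ it contains Theorem 2.7 of \cite{HS}, and for
$\eps\ne0$ it contains Theorem 2.8.

\begin{theo}
Let $a>-2$ and $\eps(1-a/2)<1$.

{\rm (i)} The Hamiltonian $H=H_{a,\eps}$ defines an analytic conservative system on $S^2$, and $Q$ is an
integral of fourth degree, independent of $H$. For $a=2$ the system is the
geodesic flow of a metric of constant positive curvature.

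{\rm (ii)} If $a\ne2$, every integral of degree at most three is of the form
$c_0+c_1H$ with constant $c_0,c_1$.

{\rm (iii)} If $a\ne2$, then $H_{a,\eps}$ is equivalent to
$H_{\tilde a,\tilde\eps}$ only for $(\tilde a,\tilde\eps)=(a,\eps)$. No
$H_{a,\eps}$ is equivalent to a Hamiltonian of Kovalevskaya or Goryachev.
\label{main}
\end{theo}

\begin{proof}
(i) Apply Propositions \ref{int} and \ref{glob}. By (\ref{rest}), $Q$ has degree
exactly four, and the quadratic parts of $H_o$ and $Q_o$ are functionally
independent. Hence so are $H$ and $Q$.

\medbreak
(ii) Let $F$ be an integral of degree at most three. Since $H$ is even in
momenta, the even and odd parts of $F$ are integrals. The odd part is zero by
Proposition \ref{saddle}. The same proposition, applied to $F-c_0$ where $c_0$ is the
constant term of $F_o$, shows that $F_o=c_0+c_1H_o+c_2PL$. If $c_2=0$, it
gives $F=c_0+c_1H$.

Suppose that $c_2\ne0$. Replacing $F$ by $(F-c_0-c_1H)/c_2$, we have $F_o=PL$, and
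(\ref{rest}) gives
$$(Q+2k+4F)_o=(1-2\eps)L^4-2\eps P^2L^2 .$$
This must be symmetric in $P$ and $L$, so $\eps=1/2$. Then the integral
$Q+2k+4F+F^2$ restricts to zero at $o$, and hence vanishes identically. Its terms
of degree four give
$$F_2^2=L^2(2K-L^2),$$
where $F_2$ is the quadratic part of $F$. Take a point close to a pole but
different from it. There $L$ is a nonzero linear form and $2K-L^2$ is positive
definite, so the right-hand side has two simple complex linear factors. It
cannot be a square, and this contradiction proves (ii).

\medbreak
(iii) Among the systems (\ref{gor}) and (\ref{sys}), only those in (\ref{sys}) with $a=2$ have zero
potential. So let $a\ne2$, and let $f$ be an equivalence of $H_{a,\eps}$ with
one of these systems. The target metric is invariant under rotations about the
$x_3$-axis. By Proposition \ref{kil}, $f$ takes $\partial_\varphi$ to a multiple of
the generator of these rotations, and comparison of periods shows that the
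factor is $\pm1$. Thus $f$ maps parallels onto parallels.

Our potential vanishes identically on exactly one parallel, the equator $y=0$.
On a parallel of Euclidean radius $r>0$ the potential (\ref{gor}) equals
$$-r\cos\varphi-r^2(\beta_1\sin2\varphi+\beta_2\cos2\varphi),$$
which is not identically zero. So the target is some $H_{\tilde a,\tilde\eps}$
with $\tilde a\neq 2$, and $f$ preserves the equator. Being conformal, $f$ has the form
$(y,\varphi)\mapsto(\pm y,\pm\varphi+\varphi_0)$. As $\tilde\lambda$ is even and
$\tilde\mu$ is odd, they are constant multiples of $\lambda$ and $\mu$ respectively. Now
the second expansion in (\ref{tay}) gives $\tilde a=a$, and the first gives
$\tilde\eps=\eps$.
\end{proof}

\section{The case of Kovalevskaya}

The identities (\ref{ode}) remain true for $W=\sqrt{b+au^2+u^4}$ with any constant
$b$, if we keep $G=W-u^2-a/2$ and $k=1-a/2$. So does Proposition \ref{int},
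wherever $W$ and $B$ are positive. For completeness we recall how the case of
Kovalevskaya appears among these systems. Both the statement and the substitution are
taken from \cite[Theorem 3.1]{HS}.

\begin{theo}
For $b=0$, $a=1$, $\eps=1$ (that is, $p=0$) and $u>0$, the system (\ref{sys})
describes an open hemisphere of a system on $S^2$ equivalent to that of
Kovalevskaya.
\end{theo}

\begin{proof}
This time put $u=(1-\sigma^2)/2\sigma$, where $\sigma=\sin\theta$ and $0<\theta<\pi/2$. Then
$$W=\frac{1-\sigma^4}{4\sigma^2},\qquad B=\frac{1-\sigma^2}{2},\qquad
G=-\frac{\sigma^2}{2},\qquad \frac{du^2}{W}=\frac{1+\sigma^2}{\sigma^2}\,d\theta^2 .$$
Therefore
$$g=2\left(d\theta^2+\frac{\sigma^2d\varphi^2}{1+\sigma^2}\right)
=2\,\frac{dx_1^2+dx_2^2+2dx_3^2}{2x_1^2+2x_2^2+x_3^2},\qquad V=-\frac{x_1}{2}.$$
Up to constant factors this is (\ref{gor}) with $\beta_1=\beta_2=0$.
\end{proof}

\end{document}
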